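\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbf}{\mathbf{P}}
\DeclareMathOperator{\Ch}{\mathbf{Ch}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title[graph construction and nearby cycles]{the graph construction and the nearby cycles of an arbitrary holomorphic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study MacPherson's graph construction for an arbitrary holomorphic map, with coefficients in an arbitrary constructible function. We express the multiplicities of the limit cycle by nearby cycles along arcs. We obtain a Gonz\'alez-Sprinberg type formula for the Euler characteristic of the Milnor fibre, and we recover its characteristic cycle from the graph construction as soon as this Euler characteristic is independent of the arc. No flatness, equidimensionality or Cohen-Macaulay hypothesis is needed. This corrects and extends a theorem of Liao. We also answer his question on the relative Nash modification.
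\end{abstract}

\maketitle

\section{Introduction}

In \cite{Sa85}, Sabbah identified the limit of the conormal spaces in a one-parameter family with the characteristic cycle of a nearby cycle function. Together with the formula of Gonz\'alez-Sprinberg and Verdier \cite{GS}, this computes the Euler characteristic of a Milnor fibre from a Segre class.

Liao \cite{L18} proposed an extension to a base of any dimension. Let $f:M\to N$ be a generically submersive holomorphic map between manifolds of dimensions $m$ and $n\geq1$. Let $p:\tilde M\to M$ be the Nash modification relative to $f$, with tautological bundle $\tilde T$ of rank $m-n$. The graph construction for $df$ takes place in $\pi:\Pbf(T^*M\oplus f^*T^*N)\to M$, whose tautological quotient bundle we call $\zeta$. The limit consists of the projectivised relative conormal space $\Pbf(T^*_fM)$ and of a cycle $\Sigma_f$ lying over the critical space $C(f)$.

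Liao assumes that $f$ is flat and \emph{sans \'eclatement en codimension $0$}. The latter means that the nonempty fibres of $T^*_fM\to N$ have dimension $m$ \cite{HMS}. Let $\chi(z)$ be the Euler characteristic of the Milnor fibre at $z$, and put $\mu=(-1)^{m-n}(\chi-1)$. Theorems 3.4 and 3.19 of \cite{L18} assert that
\begin{equation}\label{old}
\chi(z)=\int c(\tilde T)\cap s(p^{-1}(z),\tilde M),\qquad
\mu(z)=(-1)^m\int c(\zeta^\vee)\cap s(\pi^{-1}(z),\Sigma_f),
\end{equation}
and that $(-1)^{n-1}\Sigma_f$ is the projectivised characteristic cycle of $\mu$. A variant of the first formula is stated when $n=1$ or $\tilde M$ is Cohen-Macaulay.

Both formulas \eqref{old} fail for the Whitney cusp, and there $\Sigma_f$ is not Lagrangian (Example \ref{cusp}). In the recent paper \cite{L26}, Liao constructs the characteristic cycle of a relative Euler obstruction by an iterated deformation, again assuming $f$ sans \'eclatement en codimension $0$. He interprets this obstruction topologically under a stronger Thom condition, and proves Ohmoto's formula for $c_*(\mu)$ when the fibres have isolated singularities. This is the best result known to us.

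Our aim is to find correct Segre class formulas and to remove the hypotheses. An \emph{arc} is a holomorphic germ $\gamma:(\Cbb,0)\to N$. It is \emph{general} for $f$ if $\gamma(t)$ is a regular value for all but countably many $t$. For $\gamma(0)=f(z)$ we put
\[
F_{z,\gamma}=\bar B_\epsilon(z)\cap f^{-1}(\gamma(t)),\qquad 0<|t|\ll\epsilon\ll1 .
\]
For a cycle $V$ over $N$, let $\sigma_yV$ be its specialisation to the normal cone of the fibre over $y$. It maps to $T_yN$, and $\sigma_yV|_v$ denotes its fibre over $v$.

\begin{theorem}\label{main}
Let $f:M\to N$ be generically submersive, let $z\in M$ and $y=f(z)$.
\begin{enumerate}
\item For $\gamma(t)=y+tv$ in local coordinates, with $v$ generic, the number $\chi(z)=\chi(F_{z,\gamma})$ is independent of $v$. The function $\chi$ is constructible, and
\[
\chi(z)=\int c(\tilde T)\cap s(p^{-1}(z),\sigma_y\tilde M|_v).
\]
\item The following conditions are equivalent, and they imply that $f$ is flat.
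\begin{enumerate}[(a)]
\item $f$ is sans \'eclatement en codimension $0$.
\item For every $z$, all general arcs give the same number $\chi(F_{z,\gamma})$.
\item For every $y$, $\sigma_y\Sigma_f$ is a projectivised Lagrangian cycle in $T^*(M\times T_yN)$.
\end{enumerate}
\item Under these conditions,
\[
\chi(z)=\int c(\tilde T)\cap s(p^{-1}(z),\sigma_y\tilde M),\qquad
\mu(z)=(-1)^m\int c(\zeta^\vee)\cap s(\pi^{-1}(z),\sigma_y\Sigma_f),
\]
where $p^{-1}(z)$ and $\pi^{-1}(z)$ are placed in the zero section of the cone. Moreover $(-1)^{n-1}\Sigma_f$ is the limit of $\Pbf\Ch(\mu)$ under the graph construction, and it determines $\Ch(\mu)$.
\end{enumerate}
\end{theorem}

This is the case of constant coefficients. We work more generally with any constructible function on $M\times N$, which allows singular sources. Independence of the arc then no longer forces equidimensionality, since different strata can cancel (Example \ref{cancel}). The method of \cite{L26} does not apply in that situation. Theorem \ref{general} shows that independence of the arc alone gives the Segre class formula for the nearby cycle function and its characteristic cycle.

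The key result, Theorem \ref{arcs}, has no hypothesis at all. It computes every multiplicity of the limit cycle, in particular of $\Sigma_f$ for every $f$, from nearby cycles over small moving balls in $N$. One cannot ask that $\Sigma_f$ compute $\mu$ for every $f$: Example \ref{blow} shows that this is false.

Several ideas are borrowed. The formula in Theorem \ref{main}(1) is Sabbah's theorem applied along a line. The inversion formula \eqref{chain} is, in the equidimensional case, the algorithm of \cite[\S3]{L26}, which rests on \cite[Proposition 3.3]{Sa85}. The local Euler condition comes from \cite{FM}, and cycles whose limits do not depend on the arc are the relative cycles of \cite{SV}. Our rescaling with a fixed centre is Verdier's specialisation \cite{Ve}, and the blowups in Lemma \ref{mult} follow Zariski's method for extracting a divisorial valuation. Sabbah developed a bivariant theory of conormal cycles in the unpublished \cite{Sa86}, which we have not been able to consult and which may overlap with \S\ref{sec3}.

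In \S\ref{sec2} we recall what is known and examine examples. The general theorems are proved in \S\ref{sec3}. In \S\ref{sec4} we prove Theorem \ref{main}, derive Chern class formulas, and answer \cite[Question 3.16]{L18} in the negative.

\section{characteristic cycles and their limits}\label{sec2}

\subsection{}\label{known}
Manifolds are connected, cycles are analytic and locally finite, and homology is Borel-Moore homology. The limit of a family of cycles as $t\to0$ is the divisor of $t$ on the closure of the family. We extend Segre classes linearly: $s(X,\sum k_i[V_i])=\sum k_i\,s(X\cap V_i,V_i)$. They are compatible with proper push-forward and flat pull-back \cite[\S4.2]{Fu}.

For an irreducible analytic subset $W$ of a manifold $P$, let $\Lambda_W=T^*_WP$ and $\Ch(\Eu_W)=(-1)^{\dim W}[\Lambda_W]$. This extends to an isomorphism from constructible functions to conic Lagrangian cycles. Let $\pi_P:\Pbf(T^*P)\to P$ have tautological quotient bundle $\zeta_P$. If $\beta$ has nowhere dense support, then by \cite{GS,Sa85,Ke}
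\begin{align}
\beta(a)&=(-1)^{\dim P-1}\int c(\zeta_P^\vee)\cap s(\pi_P^{-1}(a),\Pbf\Ch\beta),\label{GS}\\
c_*(\beta)&=(-1)^{\dim P-1}\pi_{P*}\big(c(\zeta_P^\vee)\cap[\Pbf\Ch\beta]\big).\label{CSM}
\end{align}

For $\beta$ constructible on $P\times\Delta$, where $\Delta$ is a disc with coordinate $t$, put $\beta_t=\beta(\cdot,t)$. The nearby cycle function is $\psi_t\beta(a)=\int_{\bar B_\epsilon(a)}\beta_t\,d\chi$, for $0<|t|\ll\epsilon\ll1$. Sabbah's theorem \cite[\S4]{Sa85} reads
\begin{equation}\label{sab}
\Ch(\psi_t\beta)=\lim_{t\to0}\Ch(\beta_t).
\end{equation}

We also use the following standard properties of the nearby cycles $\psi_g$ of a function $g$; see \cite{Sch}. They commute with proper push-forward. On a product they can be computed in neighbourhoods $\bar B_\epsilon\times\bar B_\delta$ with $\delta\ll\epsilon$. For a Whitney stratification adapted to $\beta$ and $\{g=0\}$, the function $\psi_g\beta$ is constant on strata, and its formation commutes with restriction to transversal submanifolds.

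\subsection{}\label{relative}
Let $\alpha=\sum n_W\Eu_W$ be constructible on $M\times N$, and write $\alpha_y=\alpha(\cdot,y)$. A map $f$ corresponds to $\alpha=1_\Gamma$, where $\Gamma$ is its graph. For an arc $\gamma$ in $N$, let $\psi_\gamma\alpha$ be the nearby cycle function of $(x,t)\mapsto\alpha(x,\gamma(t))$.

An irreducible space over $N$ is \emph{horizontal} if it is generically submersive over $N$. Let $W^\circ$ be the set of smooth points of $W$ at which $W\to N$ has maximal rank $r$. Let $R_W\subset T^*M\times N$ be the closure of the union of the conormal bundles of the fibres of $W^\circ$. It has dimension $m+r$. Put
\[
R(\alpha)=\sum_{W\text{ horizontal}}(-1)^{\dim W-n}n_W[R_W].
\]

A subset of a manifold is \emph{thin} if it lies in countably many locally closed complex submanifolds of positive codimension. Generically submersive maps pull thin sets back to thin sets. An arc \emph{avoids} a thin set if it meets it for at most countably many $t$. By Fubini's theorem, almost every line through a given point avoids a given thin set.

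Fix a Whitney stratification adapted to all the $W$. The critical values of the projection on the strata form a thin subset of $N$, and an arc avoiding it is called \emph{general}. For $y$ outside this set, transversal restriction gives $R(\alpha)|_y=\Ch(\alpha_y)$. For a cycle $R$ with horizontal components put $R_\gamma=\lim R|_{\gamma(t)}$. Then \eqref{sab} gives
\begin{equation}\label{genarc}
R(\alpha)_\gamma=\Ch(\psi_\gamma\alpha)\qquad\text{for general }\gamma .
\end{equation}
If the components of $R$ are equidimensional over $N$, then the cycles $R|_y$ form an analytic family \cite[Chapter 4]{BM}. In that case $R_\gamma=R|_{\gamma(0)}$ for every arc. In particular, where a horizontal $R_W$ has $m$-dimensional fibres, these fibres are conic Lagrangian.

\begin{definition}
The function $\alpha$ is \emph{arc-independent} if, for every $y$, all general arcs through $y$ give the same function $\psi_\gamma\alpha$. It satisfies the \emph{local Euler condition} if $\psi_\gamma\alpha=\alpha_{\gamma(0)}$ for every arc.
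\end{definition}

We do not require a Milnor radius that is uniform in the arc.

\subsection{}\label{graph}
Write $(x,\xi,y,\eta)$ for a point of $T^*M\times T^*N$. For a conic Lagrangian cycle $\Lambda$ put
\[
\gr\Lambda=\lim_{s\to0}\{(x,\xi,y,\eta)\mid(x,s\xi,y,\eta)\in\Lambda\},
\qquad \gr(\alpha)=\gr\Ch(\alpha).
\]
This is the specialisation to the normal cone along $\{\xi=0\}$. It is conic in $\xi$ and in $\eta$ separately. For $\Lambda=\Lambda_\Gamma$ the family is $\{s\xi+\eta\circ df=0\}$, which is the graph construction. Thus
\[
\gr[\Lambda_\Gamma]=[T^*_fM]+\hat\Sigma_f,\qquad \Sigma_f=\Pbf(\hat\Sigma_f),
\]
where $T^*_fM=R_\Gamma$ is placed in $\{\eta=0\}$.

Over $W^\circ$, the limit of $\Lambda_W$ is the vector bundle of pairs $(\xi,\eta)$ with $\xi$ conormal to the fibre of $W$ and $\eta$ vanishing on the image of $TW$. Let $B_W$ be its closure. It is the only component of $\gr[\Lambda_W]$ that projects onto $W$, and it has multiplicity one. Forgetting $\eta$ maps $\gr[\Lambda_W]$ into $R_W$. By dimension, a component inside $\{\eta=0\}$ exists only for horizontal $W$, and it is then $B_W=R_W$. Therefore
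\begin{equation}\label{split}
\gr(\alpha)=(-1)^nR(\alpha)+(\text{components not contained in }\{\eta=0\}).
\end{equation}
We denote by $b(W,V)$ the multiplicity of $B_V$ in $\gr[\Lambda_W]$.

Finally, in local coordinates on $N$, the specialisation $\sigma_yV$ is the limit of $\{(q,w)\mid(q,y+tw)\in V\}$, where $q$ stands for all the other coordinates.

\subsection{}
In the following examples $M=N=\Cbb^2$, and $(a,b)$ are the coordinates of $M$.

\begin{example}\label{cusp}
Let $f=(a^3+ab,b)$. This map is finite, and $\chi(0)=3$, $\mu(0)=2$. We have $\tilde M=M$ and $\tilde T=0$. The cycle $\hat\Sigma_f$ is the rank $3$ vector bundle $\{a\eta_1+\eta_2=0\}$ over the smooth curve $C(f)=\{3a^2+b=0\}$. It is not Lagrangian, because $\xi$ is arbitrary on it. Both right sides in \eqref{old} equal $1$. On the other hand, the fibre over $0$ has length $3$ in $M$ and length $2$ in $C(f)$, so the formulas of Theorem \ref{main}(3) give $3$ and $2$.
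\end{example}

\begin{example}\label{blow}
Let $f=(a,a^kb)$ with $k\geq2$. The total space of the graph construction is
\[
s\xi_a+\eta_1+ka^{k-1}b\,\eta_2=0,\qquad s\xi_b+a^k\eta_2=0 .
\]
So $\hat\Sigma_f=k[D]$, where $D=\{a=0,\ y=0,\ \eta_1=0\}$. Along a generic line the Milnor fibres at points of $\{a=0\}$ are empty, so $\mu=-1$ there for every $k$. Hence no formula linear in $\Sigma_f$ computes $\mu$ for all maps. Moreover $\hat\Sigma_f$ is not of the form $\gr(\beta)$. Indeed, a maximal $W$ occurring in $\beta$ contributes $B_W$ to $\gr(\beta)$, and $D$ is not a $B_W$.
\end{example}

\begin{example}\label{cancel}
Let $\alpha$ be the difference of the indicator functions of the graphs of $(a,ab)$ and $(a,ab+a^2)$. Neither map is sans \'eclatement en codimension $0$. Over $y_1=0$ the two fibres coincide. Over $y_1\neq0$ they are two points at distance $|y_1|$. Thus $\alpha$ satisfies the local Euler condition.

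If we use $(a,a^2b)$ and $(a,a^2(b+1))$ instead, the two cycles $2[D]$ cancel, so $\gr(\alpha)=R(\alpha)$. Yet the local Euler condition fails along the arc $(t,0)$. So Theorem \ref{arcs}(3) below has no converse.
\end{example}

\section{arbitrary constructible functions}\label{sec3}

\subsection{}
Suppose first that $N$ is open in $\Cbb^n$, and let $S=N\times\Cbb$. Near $s=0$ define
\[
\tilde\alpha(x,w;y,s)=\alpha(x,y+sw)\qquad\text{on }(M\times\Cbb^n)\times S .
\]
Let $c=(y(t),s(t))$ be an arc with $s(0)=0$ and $s\not\equiv0$. Then $\psi_c\tilde\alpha(z,w)$ is the Euler integral of $\alpha$ over the product of $\bar B_\epsilon(z)$ with the ball of centre $y(t)+s(t)w$ and radius $\epsilon|s(t)|$. We regard $\gr(\alpha)\times\Cbb^n$ as a cycle in $T^*(M\times\Cbb^n)\times N$, with $\eta$ dual to $w$.

\begin{theorem}\label{arcs}
Let $\alpha=\sum n_W\Eu_W$ be any constructible function on $M\times N$.
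\begin{enumerate}
\item Let $D$ be a component of one of the cycles $\gr[\Lambda_W]$. There are finitely many arcs $c_i=(y_i,s_i)$ as above, positive integers $\delta_i$, and $(m+n)$-dimensional germs $L_i\subset T^*(M\times\Cbb^n)$ with $L_i\times\{y_i(0)\}\subset D\times\Cbb^n$, such that
\[
\mult_D\gr(\alpha)=\sum_i\delta_i\,\ord_t(s_i)\,\mult_{L_i}\Ch(\psi_{c_i}\tilde\alpha).
\]
These data do not depend on the coefficients $n_W$.
\item Suppose that $M$ and $\alpha$ are algebraic and $N=\Cbb^n$. Then
\[
\gr(\alpha)\times\Cbb^n=\sum_E\ord_E(s)\,\varpi_{E*}\mathcal L_E .
\]
Here $E$ runs over the divisorial valuations of $S$ centred in $\{s=0\}$, realised as divisors on smooth proper birational models, and $\varpi_E:E\to N$ is the projection. The cycle $\mathcal L_E$ is horizontal over $E$, and its fibre at a general point $e$ is $\Ch(\psi_c\tilde\alpha)$ for an arc $c$ transversal to $E$ at $e$. Only finitely many terms are nonzero.
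\item For any manifold $N$, if $\alpha$ satisfies the local Euler condition, then $\gr(\alpha)=(-1)^nR(\alpha)$.
\end{enumerate}
\end{theorem}

In Example \ref{blow}, the component $D$ comes from the monomial valuation with weights $(1,k,k)$ on $(y_1,y_2,s)$, and its multiplicity $k$ is the order of $s$.

For horizontal $W$, let $p_W:\tilde W\to W$ be the relative Nash modification. It is the closure in $\mathrm{Grass}(TM)\times N$ of the tangent spaces to the fibres of $W^\circ$. Let $\tilde T_W$ be its tautological bundle. Sums over $W$ and $W_0$ in the next theorem run over the horizontal terms of $\alpha$.

\begin{theorem}\label{general}
Let $\alpha=\sum n_W\Eu_W$ be any constructible function on $M\times N$.
\begin{enumerate}
\item For $\gamma_v(t)=y+tv$ with $v$ generic, the number $\Psi\alpha(z,y)=\psi_{\gamma_v}\alpha(z)$ is independent of $v$. The function $\Psi\alpha$ is constructible, and
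\[
\Psi\alpha(z,y)=\sum_Wn_W\int c(\tilde T_W)\cap s\big(p_W^{-1}(z,y),\sigma_y\tilde W|_v\big).
\]
\item Suppose that $\alpha$ is arc-independent. Then $\Psi\alpha$ satisfies the local Euler condition, and
\begin{align}
\Psi\alpha(z,y)&=\sum_Wn_W\int c(\tilde T_W)\cap s\big(p_W^{-1}(z,y),\sigma_y\tilde W\big),\label{cone}\\
\gr(\Psi\alpha)&=(-1)^nR(\alpha),\label{grpsi}\\
\Ch(\Psi\alpha)&=\sum_{k\geq0}\ \sum_{W_0\supsetneq\dots\supsetneq W_k}(-1)^{k+\dim W_0}\,n_{W_0}\prod_{j=1}^kb(W_{j-1},W_j)\,[\Lambda_{W_k}].\label{chain}
\end{align}
\end{enumerate}
\end{theorem}

\subsection{}
Both proofs rest on a method for computing multiplicities by arcs. Let $A$ and $S$ be manifolds. Let $X\subset A\times S$ be analytic of pure dimension $d+\dim S$, with horizontal components.

For an irreducible divisor $C\subset X$, pull a local volume form of $S$ back to the normalisation of $X$. Let $J(C)\geq0$ be the largest order of vanishing of this form along a divisor lying over $C$. It is finite because the components of $X$ are horizontal.

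Suppose that $C$ maps into a submanifold $Y\subset S$ of codimension $r\geq2$. Blow up $Y$, let $X'$ be the strict transform of $X$, and let $C'\subset X'$ be a divisor mapping onto $C$. Then
\begin{equation}\label{drop}
J(C')<J(C).
\end{equation}
Indeed, the two normalisations agree at general points of the divisors over $C'$. The old volume form is the new one times the $(r-1)$-th power of an equation of the exceptional divisor, and this equation vanishes on $C'$.

\begin{lemma}\label{mult}
Let $h\not\equiv0$ be holomorphic on $S$. Let $C$ be a component of $X\cap\{h=0\}$ and $C^\circ\subset C$ a nonempty open subset. There are finitely many arcs $c_i$ in $S$, positive integers $\delta_i$, and germs $L_i\subset A$ of $d$-dimensional submanifolds with $L_i\times\{c_i(0)\}\subset C^\circ$, such that
\[
\mult_C\dv_R(h)=\sum_i\delta_i\,\ord_t(h\circ c_i)\,\mult_{L_i}R_{c_i}
\]
for every integer combination $R$ of the components of $X$. The arcs can be chosen to avoid any given thin set. If $C\to S$ has generic rank $\dim S-1$, one arc transversal to the image of $C$, with $\delta=1$, suffices.
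\end{lemma}

\begin{proof}
Take a general point $q=(a,e)$ of $C^\circ$ and shrink $A$ and $S$ around it. We may then assume that $X\cap\{h=0\}=C=C^\circ$ as sets, that $C$ is smooth and connected, and that it submerses onto a submanifold $Y\subset S$.

Suppose that $Y$ is a hypersurface. We may assume $Y=\{t=0\}$ and $h=t^k\cdot(\text{unit})$. Let $c$ be a line through $e$ which is transversal to $Y$ and avoids the given thin set. Let $L$ be the fibre of $C$ over $e$. The set $X$ meets $A\times\{e\}$ properly, along $L$. So we may intersect $R$ with $\{t=0\}$ and with $A\times c$ in either order. One order gives $\mult_C\dv_R(t)\cdot[L]$. The other gives $R_c$, since $X\cap(A\times c)$ has no component over $e$. Multiplying by $k$ proves the formula.

In general we use induction on $J(C)$. If $Y$ has codimension at least $2$, let $\varpi:S'\to S$ be its blowup and $R'$ the strict transform of $R$. The projection formula gives
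\[
\mult_C\dv_R(h)=\sum_{C'}\deg(C'/C)\,\mult_{C'}\dv_{R'}(h\circ\varpi),
\]
the sum being over the finitely many divisors $C'\subset X'$ that map onto $C$. By \eqref{drop} the lemma holds for each $C'$, with arcs $c'$ avoiding the exceptional divisor and the preimage of the thin set. For such arcs $R'_{c'}=R_{\varpi\circ c'}$. Substituting gives the formula for $C$.
\end{proof}

\subsection{}
We next establish two facts over a two-dimensional base.

\begin{lemma}\label{flat}
Let $T$ be a smooth surface, let $(z,\tau)\in M\times T$, and consider finitely many horizontal $W\subset M\times T$. There is a finite sequence of point blowups $\varpi:T'\to T$ over $\tau$ such that, for each strict transform $W'$, the fibres of $R_{W'}\to T'$ have dimension $m$ over a neighbourhood of $\{z\}\times\varpi^{-1}(\tau)$.
\end{lemma}

\begin{proof}
A fibre component of $R_W$ of dimension greater than $m$ is a conic divisor in $R_W$. Finitely many such divisors pass over $(z,\tau)$. If there is none, we conclude by semicontinuity and conicity. Otherwise blow up $\tau$. The space $R_{W'}$ is the strict transform of $R_W$. Each of its $(m+1)$-dimensional fibre components over the exceptional curve maps isomorphically onto one of $R_W$. So finitely many of them pass over $z$, and by \eqref{drop} the maximum of $J$ over them has decreased. We conclude by induction.
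\end{proof}

\begin{lemma}\label{compose}
Let $\beta$ be constructible on $M\times\Cbb\times S$, or on an open subset of it. If $\beta$ satisfies the local Euler condition over $\Cbb\times S$, then it satisfies it over $S$.
\end{lemma}

\begin{proof}
Pull back along an arc of $S$. The base becomes a surface $T$ with a coordinate $t$, and we must show that $\psi_t\beta(z,\tau)=\beta(z,\tau)$ whenever $t(\tau)=0$.

Near $(z,\tau)$ choose a Whitney stratification adapted to $\beta$ such that the projection to $T$ has constant rank on each stratum. The closure of a stratum of rank at most $1$ has fibres of constant dimension. By Remmert's rank theorem, these strata map into a curve germ $Z$ through $\tau$. Apply Lemma \ref{flat} to the closures $W$ of the other strata. Put $g=t\circ\varpi$ and $\beta'=\varpi^*\beta$. We claim that for $e\in\varpi^{-1}(\tau)$
\begin{equation}\label{product}
\psi_g\beta'(z,e)=\beta(z,\tau)\cdot\psi_g1_{T'}(e).
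\end{equation}
Integrating \eqref{product} over $\varpi^{-1}(\tau)$ proves the lemma. Indeed, $\varpi$ is proper and is an isomorphism over $\{t\neq0\}$, and $\psi_t1_T=1$.

To prove the claim, put $\phi_\epsilon(e')=\int_{\bar B_\epsilon(z)}\beta'_{e'}\,d\chi$. The fibres $(R_{W'})_e$ are conic Lagrangian. So for small $\epsilon$ they contain no nonzero covector conormal to the sphere $\partial B_\epsilon(z)$. By compactness the same holds for $(R_{W'})_{e'}$, with $e'$ in a ball $B_\delta(e)$, $\delta\ll\epsilon$. Thom's first isotopy lemma now shows that $\phi_\epsilon$ is constant on the connected set $B_\delta(e)\setminus\varpi^{-1}(Z)$.

Apply the local Euler condition to finitely many arcs through $e$: the constant arc, the branches of $\varpi^{-1}(Z)$, and one arc not contained in $\varpi^{-1}(Z)$. For $\delta\ll\epsilon\ll1$ we obtain $\phi_\epsilon=\beta(z,\tau)$ on all of $B_\delta(e)$. Integrating $\phi_\epsilon$ over the Milnor fibre of $g$ at $e$ gives \eqref{product}.
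\end{proof}

\subsection{}
We now prove Theorem \ref{arcs}. For $s\neq0$, the function $\tilde\alpha_{(y,s)}$ is $\alpha$ written in the affine coordinates $w$ on $N$. Since $\Ch(\alpha)$ is conic,
\begin{equation}\label{rescale}
\Ch(\tilde\alpha_{(y,s)})=\{(x,\xi,w,\eta)\mid(x,s\xi,y+sw,\eta)\in\Ch(\alpha)\}.
\end{equation}
The substitution $y\mapsto y+sw$ is an automorphism near $s=0$ and is the identity on $s=0$. It identifies $R(\tilde\alpha)$ with the product of $\Cbb^n$ and the total space of the graph construction. Therefore
\begin{equation}\label{key}
\dv_{R(\tilde\alpha)}(s)=\gr(\alpha)\times\Cbb^n .
\end{equation}

Let $X$ be the union of the supports of the cycles $R(\widetilde{\Eu_W})$. Apply Lemma \ref{mult} to $X$, with $h=s$ and $C=D\times\Cbb^n$. Together with \eqref{genarc} and \eqref{key}, this proves (1).

For (2), the normalisation of $X$ has finitely many divisors over $\{s=0\}$. Each defines a valuation, whose restriction to $\Cbb(S)$ is divisorial. Choose a smooth proper birational model $S'\to S$ on which all these restrictions are divisors, and let $R'$ be the strict transform of $R(\tilde\alpha)$. Then \eqref{key} is the push-forward of $\dv_{R'}(s)$. A component with nonzero push-forward comes from one of our divisors on the normalisation, so it is horizontal over one of the chosen divisors $E$. By the last assertion of Lemma \ref{mult}, the part of $\dv_{R'}(s)$ horizontal over a divisor $E$ is $\ord_E(s)\mathcal L_E$. The same reasoning on any higher model shows that all other valuations contribute zero.

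Assertion (3) is local on $N$. The function $\tilde\alpha$ is the pull-back of $\alpha$ by the map $\Cbb^n\times S\to N$, so it satisfies the local Euler condition over $\Cbb^n\times S$. By $n$ applications of Lemma \ref{compose}, it satisfies it over $S$. Thus $\psi_{c_i}\tilde\alpha(x,w)=\alpha(x,y_i(0))$. This function does not depend on $w$, so its characteristic cycle lies in $\{\eta=0\}$. If $D\not\subset\{\eta=0\}$, we take $C^\circ=C\cap\{\eta\neq0\}$ in Lemma \ref{mult}, and every term in (1) vanishes. Now (3) follows from \eqref{split}. \qed

\subsection{}\label{proofgen}
We turn to Theorem \ref{general}. A constant function satisfies all its assertions, so we may assume that $M\times N$ is not one of the $W$.

\emph{Constructibility.} The question is local. Let $T\subset M\times N$ be irreducible and analytic. Consider the function $\alpha(x,y+tv)$ of
\[
(x,(z,y),v,t)\in M\times T\times\Cbb^n\times\Cbb ,
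\]
defined near $t=0$. Choose a Whitney stratification adapted to this function, to $\{t=0\}$, and to $\{x=z,\ t=0\}\cong T\times\Cbb^n$. Let $U\subset T_{\mathrm{reg}}\times\Cbb^n$ be the open stratum of the last set. The slices on which $(z,y,v)$ is constant are transversal to $U$. By \S\ref{known}, $\psi_{\gamma_v}\alpha(z)$ is constant for $((z,y),v)\in U$.

Taking $T$ to be a point shows that $\Psi\alpha$ is well defined. In general, the points of $T$ outside the image of $U$ form a proper analytic subset, being an intersection of analytic sets indexed by $v$. So $\Psi\alpha$ is constant on $T$ outside that subset. Constructibility follows by induction on the dimension.

\emph{The formula in (1).} For almost every $v$, the line $\gamma_v$ is general, and the deformation to the normal cone meets $\{w=v,\ t=0\}$ properly. So \eqref{genarc} gives
\begin{equation}\label{fibrev}
\sigma_yR(\alpha)|_v=\Ch(\psi_{\gamma_v}\alpha).
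\end{equation}

Let $W$ be horizontal, $d=\dim W-n$, and let $K=\tilde T_W^\perp\subset p_W^*T^*M$, a bundle of rank $m-d$. The map $\Pbf(K)\to\Pbf(R_W)$ is proper and bimeromorphic, and $\rho:\Pbf(K)\to\tilde W$ is flat. On $\Pbf(K)$ we have $c(\zeta_M^\vee)=c(\tilde T_W)\,c((K/\mathcal O(-1))^\vee)$. By \cite[Example 3.3.3]{Fu}, for every class $\theta$,
\begin{equation}\label{nash}
\rho_*\big(c(\zeta_M^\vee)\cap\rho^*\theta\big)=(-1)^{m-d-1}c(\tilde T_W)\cap\theta .
\end{equation}
Limits and Segre classes commute with proper push-forward and flat pull-back. Hence
\begin{equation}\label{convert}
(-1)^{m-1}\!\int c(\zeta_M^\vee)\cap s\big(\pi_M^{-1}(z),\Pbf\sigma_yR_W\big)
=(-1)^d\!\int c(\tilde T_W)\cap s\big(p_W^{-1}(z,y),\sigma_y\tilde W\big),
\end{equation}
with the subspaces placed in $\{w=0\}$. The same identity holds for the fibres over $v$. Combining that version with \eqref{fibrev} and \eqref{GS} proves (1). The formula also shows that $\Psi\alpha$ does not depend on the coordinates.

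From now on $\alpha$ is arc-independent. Thus $(\Psi\alpha)_y=\psi_\gamma\alpha$ for every general arc through $y$.

\emph{Formula \eqref{cone}.} Put $\Lambda=\Ch((\Psi\alpha)_y)$. We claim that
\begin{equation}\label{coneprod}
\sigma_yR(\alpha)=\Lambda\times T_yN .
\end{equation}
Apply Lemma \ref{mult} to the deformation to the normal cone, with base $\Cbb^n\times\Cbb\ni(w,t)$ and $h=t$. Choose the arcs so that their images under $(w,t)\mapsto y+tw$ are general. These images pass through $y$, so all the cycles $R_{c_i}$ equal $\Lambda$.

If a component $C$ of some $\sigma_yR_W$ is not contained in $|\Lambda|\times T_yN$, we take $C^\circ$ outside that set and get multiplicity zero. Otherwise $C=\Lambda_1\times T_yN$ for a component $\Lambda_1$ of $\Lambda$, and one arc gives the multiplicity $\mult_{\Lambda_1}\Lambda$. Every $\Lambda_1$ occurs in this way, by \eqref{fibrev}. This proves \eqref{coneprod}. Since $s(X\times0,V\times\Cbb^n)=s(X,V)$, formula \eqref{cone} follows from \eqref{coneprod}, \eqref{convert} and \eqref{GS}.

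\emph{The local Euler condition.} Let $\gamma$ be any arc through $y$, and let $z\in M$. Define $G(t,u)=\gamma(t)+uv$ on a small bidisc $T$. For almost every $v$, the preimage under $G$ of the critical values is thin, by Fubini's theorem. Apply Lemma \ref{flat} to the horizontal terms of $G^*\alpha$ at $(z,0)$. Near $\{z\}\times\varpi^{-1}(0)$, the cycle $R(\varpi^*G^*\alpha)$ is then an analytic family over $T'$.

Its member at a point $e$ is its limit along any line through $e$. Almost every such line is general for $\varpi^*G^*\alpha$ and maps to a general arc of $N$. By \eqref{genarc}, the member at $e$ is therefore $\Ch((\Psi\alpha)_{G\varpi(e)})$. Restricting the family to the strict transform of $\{u=0\}$ gives, near $z$,
\[
\lim_{t\to0}\Ch((\Psi\alpha)_{\gamma(t)})=\Ch((\Psi\alpha)_y).
\]
By \eqref{sab} this says that $\psi_\gamma\Psi\alpha=(\Psi\alpha)_y$ near $z$.

\emph{Formulas \eqref{grpsi} and \eqref{chain}.} If $y$ is not a critical value, the constant arc at $y$ is general, so $(\Psi\alpha)_y=\alpha_y$. Hence $R(\Psi\alpha)=R(\alpha)$, and \eqref{grpsi} follows from Theorem \ref{arcs}(3).

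Consider the operator $[\Lambda_W]\mapsto\sum_Vb(W,V)[\Lambda_V]$ on Lagrangian cycles. By \S\ref{graph}, it is the identity plus an operator that lowers the dimension of the support. By \eqref{grpsi}, it sends $\Ch(\Psi\alpha)$ to the sum of $(-1)^{\dim W}n_W[\Lambda_W]$ over horizontal $W$. Its inverse is a finite geometric series, which gives \eqref{chain}. \qed

\section{maps between manifolds}\label{sec4}

\subsection{}
We prove Theorem \ref{main}. Take $\alpha=1_\Gamma$, so that $\chi=\Psi\alpha$, and write $R=R_\Gamma$. Assertion (1) is Theorem \ref{general}(1).

If (a) holds, the cycles $R|_y$ form an analytic family, and \eqref{genarc} gives (b).

Suppose that (b) holds, and let $q$ be a point of the fibre $R_y$. Take a point over $q$ in a resolution of $R$. Almost every line through it projects to a general arc $\gamma$ of $N$. Since $R$ is effective, $q$ lies in $|R_\gamma|$. By (b) and \eqref{genarc}, the cycle $R_\gamma$ is independent of $\gamma$. So $R_y=|R_\gamma|$ has dimension $m$, which is (a). Projecting to $M$, we see that $f^{-1}(y)$ is the limit of the $(m-n)$-dimensional fibres $f^{-1}(\gamma(t))$. So $f$ is equidimensional, hence flat.

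Suppose that (c) holds. Let $(z,\xi)\in R_y$, and write $\xi=-\lim\eta_j\circ df_{z_j}$ with $z_j\to z$. If $\eta_j$ has a bounded subsequence, then $\xi$ is in the image of $T^*_yN$, so it is conormal to the strata of $f^{-1}(y)$. Otherwise put $s_j=|\eta_j|^{-1}$. A subsequence of $(z_j,-\eta_j\circ df_{z_j},f(z_j),s_j\eta_j)$ converges to a point $(z,\xi,y,\eta)$ of $|\gr[\Lambda_\Gamma]|$ with $\eta\neq0$. This point lies in $|\hat\Sigma_f|$. By conicity, $(z,\xi)$ lies in $|\sigma_y\hat\Sigma_f|\cap\{w=0,\ \eta=0\}$, which is isotropic in $T^*M$ by (c). So $\dim R_y\leq m$, which is (a).

The remaining implication follows from a comparison of the graph construction with Lagrangian specialisation. Put $\nu=\psi_c\tilde\alpha$ for the arc $c(t)=(y,t)$. This is Verdier's specialisation of $1_\Gamma$ along $M\times\{y\}$. For $f(z)=y$ we have $\nu(z,0)=\chi(\bar B_\epsilon(z)\cap f^{-1}(y))=1$.

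\begin{proposition}\label{twoparam}
If (a) holds, then $\sigma_y\gr[\Lambda_\Gamma]=(-1)^m\Ch(\nu)$.
\end{proposition}

\begin{proof}
Let $K$ be the closure of
\[
\{(x,\xi,w,\eta,s,t)\mid st\neq0,\ (x,st\xi,y+tw,\eta)\in\Lambda_\Gamma\}.
\]
We first show that every component $F$ of $K\cap\{s=t=0\}$ has dimension at most $m+n$. The coordinates $(x,\xi)$ map $F$ into $R_y$, which has dimension $m$.

The canonical $1$-form vanishes on $\Lambda_\Gamma$, so on $K$
\[
s\,\xi\,dx+\eta\,dw+(\eta\cdot w)\frac{dt}{t}=0 .
\]
Choose a resolution of $K$ with a divisor $G$ dominating $F$. At a general point of $G$ write $G=\{u=0\}$ and $t=u^k$. The last term of the equation has no pole, so $\eta\cdot w=uh$ with $h$ holomorphic, and that term equals $kh\,du$. Restricting to $G$ gives $\eta\,dw=0$. So the map $(w,\eta)$ has rank at most $n$ on $F$, and $\dim F\leq m+n$.

Thus $K$ meets $\{s=t=0\}$ properly, and the two iterated limits agree. Letting $s\to0$ first gives $\sigma_y\gr[\Lambda_\Gamma]$, because $\gr[\Lambda_\Gamma]$ is conic in $\xi$. Letting $t\to0$ first gives $(-1)^m\gr\Ch(\nu)$, by \eqref{rescale} and \eqref{sab}.

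The coordinates $(x,\xi)$ map $|\Ch(\nu)|$ into the conic Lagrangian set $R_y$. So $\xi\,dx$ vanishes on the Lagrangian set $|\Ch(\nu)|$, and the dual vector field $\xi\partial_\xi$ is tangent to it. Hence $\Ch(\nu)$ is conic in $\xi$, and $\gr\Ch(\nu)=\Ch(\nu)$.
\end{proof}

Assume (a), hence (b). Let $\chi'$ be the function $(x,w)\mapsto\Psi\alpha(x,y)$ on $M\times T_yN$. By \eqref{coneprod}, $\sigma_y[R]=(-1)^m\Ch(\chi')$. Subtracting this from Proposition \ref{twoparam} gives
\[
\sigma_y\hat\Sigma_f=(-1)^m\Ch(\nu-\chi').
\]
This proves (c). Applying \eqref{GS} at the point $(z,0)$ of $M\times T_yN$, we get
\[
1-\chi(z)=(-1)^{n-1}\int c(\zeta^\vee)\cap s(\pi^{-1}(z),\sigma_y\Sigma_f),
\]
which is the formula for $\mu$ in (3). The formula for $\chi$ is \eqref{cone}.

Finally, $\gr(\chi)=(-1)^m[R]$ by \eqref{grpsi}, and $\gr(1_\Gamma)=(-1)^m([R]+\hat\Sigma_f)$. Therefore
\begin{equation}\label{grmu}
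\gr(\mu)=(-1)^{n-1}\hat\Sigma_f .
\end{equation}
As in the proof of \eqref{chain}, this determines $\Ch(\mu)$. Explicitly, it is $(-1)^{m-n}$ times the sum of the terms with $k\geq1$ in \eqref{chain}. \qed

\subsection{}
The Chern classes now follow, because the graph construction does not change homology classes.

\begin{corol}
If $\alpha=\sum n_W\Eu_W$ is arc-independent, then
\[
c_*(\Psi\alpha)=c(TN)\cap\sum_{W\text{ horizontal}}n_W\,p_{W*}\big(c(\tilde T_W)\cap[\tilde W]\big)
\]
in $H_*(M\times N)$. If $f$ satisfies the conditions of Theorem \ref{main}(2), then
\[
c_*(\mu)=(-1)^m\pi_*\big(c(\zeta^\vee)\cap[\Sigma_f]\big)\quad\text{in }H_*(C(f)).
\]
\end{corol}

\begin{proof}
The first formula is clear for constant functions, so we may assume that $\alpha$ has nowhere dense support. The cycles $\Pbf\Ch(\beta)$ and $\Pbf\gr(\beta)$ are homologous over the closed support of $\beta$. So we may replace $\Ch$ by $\gr$ in \eqref{CSM}. The second formula follows from \eqref{grmu}. The first follows from \eqref{grpsi} and \eqref{nash}, since $c(\zeta_{M\times N}^\vee)=c(\zeta_M^\vee)\,c(TN)$ on $\{\eta=0\}$.
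\end{proof}

The second formula is the input from which Ohmoto's formula is derived in \cite[\S3.6]{L18}, so that derivation remains valid. For fibres with isolated singularities, a closed form is the main theorem of \cite{L26}.

\subsection{}
Question 3.16 of \cite{L18} asks whether $\tilde M$ is Cohen-Macaulay when $f$ is flat and sans \'eclatement en codimension $0$. Every nonconstant function satisfies both conditions, so the following example answers it.

\begin{proposition}
For $f=a^6+b^6+u\,a^2b^4$ near the origin of $\Cbb^3$, the space $\tilde M$ is not Cohen-Macaulay.
\end{proposition}

\begin{proof}
The space $\tilde M$ is the closure of the graph of $[f_a:f_b:f_u]$. For small $u$, the vector $(f_a,f_b)$ has size comparable to $|(a,b)|^5$, while $|f_u|\leq|(a,b)|^6$. So the fibre of $\tilde M$ over the origin lies in a projective line. Hence the Cartier divisor $H=\{u=0\}$ of $\tilde M$ has no component over the origin, and it is generically reduced.

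Suppose that $\tilde M$ is Cohen-Macaulay. Then $H$ is Cohen-Macaulay and reduced, so it is the blowup of the plane along $(a^5,b^5,a^2b^4)$. With $b=a\theta$, one chart of this blowup has the ring
\[
A=\Cbb[a,\ a\theta,\ a\theta^4,\ \theta^5].
\]
The elements $a,\theta^5$ form a system of parameters at the vertex, and $\theta^5\cdot(a\theta)^3=a\cdot(a\theta^4)^2$. However $(a\theta)^3\notin aA$. Indeed, the monomials $a^2\theta^j$ of $A$ are those with $j\in\{0,1,2,4,5,8\}+5\mathbb Z_{\geq0}$, and $j=3$ is missing. As $A$ is graded, the same holds in the local ring of the vertex. So $a,\theta^5$ is not a regular sequence, a contradiction.
\end{proof}

\end{document}
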